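\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{recollection}[lemma]{Recollection}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
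\DeclareMathOperator{\Ext}{Ext}

\title{Symplectic leaves and spaces of bundle epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\cF$ be a stable bundle of positive degree on a complex elliptic curve. We give a short proof of a theorem asserted by Feigin--Odesskii and proved by Chirvasitu: two points of $\bP\Ext^1(\cF,\cO)$ lie on the same symplectic leaf exactly when the corresponding extensions have isomorphic middle terms. We fix the middle term $\cE$ and vary the epimorphism $p:\cE\to\cF$. The extension class $\xi_p$ satisfies $\xi_p\circ p=0$, and differentiating this identity shows that Hamiltonian flows lift to the space of epimorphisms. Both implications follow from that lifting.
\end{abstract}

\section*{Introduction}

The elliptic algebras $Q_{n,k}(E,\eta)$ of Feigin and Odesskii \cite{FO89} deform a polynomial ring in $n$ variables, and so lead to Poisson brackets on $\bP^{n-1}$. Those brackets have a geometric counterpart, constructed in \cite{FO98} and by Polishchuk in \cite{Pol}. It starts from a stable bundle $\cF$ of rank $k$ and degree $n>0$ on the complex elliptic curve $E$, and lives on the space
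\begin{equation*}
  \bP:=\bP\Ext^1(\cF,\cO)\cong\bP^{n-1}
\end{equation*}
of non-split extensions $0\to\cO\to\cE\to\cF\to0$ up to scaling. As in \cite{Ch24}, we call it the \emph{bundle Poisson structure}, and write $L(\cE)\subseteq\bP$ for the set of extensions whose middle term is isomorphic to a given bundle $\cE$.

Our purpose is to give a simpler proof of the following result. It is \cite[Theorem A]{Ch24}, where it is stated for $1\le k<n$ and $n\ge3$.

\begin{theoremN}\label{th:main}
  For every stable bundle $\cF$ of positive degree on $E$, the symplectic leaves of the bundle Poisson structure on $\bP\Ext^1(\cF,\cO)$ are exactly the non-empty sets $L(\cE)$.
\end{theoremN}

The assertion goes back to \cite[Theorem 1]{FO98}, and the case $k=1$ was settled in \cite{CKS} by means of secant varieties. The proof in \cite{Ch24} treats two inclusions separately. For one, the infinitesimal deformation of $\cE$ is shown to vanish along a leaf, and one then passes to constancy of the isomorphism class. For the other, $L(\cE)$ is parametrized by the stable sections of $\cE$. That step uses the openness of stability, Atiyah's classification, and a computation of the image of the Poisson map.

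Gorodetsky and Markarian \cite[Theorem 1]{GM} give another proof, describing the leaves as the connected components of the $L(\cE)$. They recast the Poisson map as a differential in a spectral sequence, match it with the earlier definition through Massey products, and work with first-order deformations of filtered bundles. There is also a version for derived stacks \cite[Corollary 3.21 and Remark 3.22]{HP1}, and one for parabolic structure groups \cite[Corollary 1.13]{Ch26}, which builds on \cite{Bal}.

Here both inclusions come from one application of the Leibniz rule. The epimorphisms $p:\cE\to\cF$ form a Zariski-open subset of a vector space, and this subset maps onto $L(\cE)$ by $p\mapsto[\xi_p]$. The derivative of $\xi_p\circ p=0$ says that the differential of this map \emph{is} the Poisson map, up to sign (Proposition~\ref{pr:diff}). Hamiltonian flows can therefore be realized by moving $p$ while $\cE$ stays fixed, and all small motions of $[\xi_p]$ induced by moving $p$ are composites of such flows. Thus $L(\cE)$ is open in a single leaf, and the theorem follows because leaves are connected.

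This argument never has to integrate infinitesimally trivial deformations, compute the rank of the bracket, or put a variety structure on $L(\cE)$. It uses no spectral sequences, Massey products or classification of bundles. Apart from the definition of the bracket and its leaves, the ingredients are basic sheaf cohomology, Serre duality and the inverse function theorem.

Several of the ideas have precedents. The closest is Polishchuk's observation, made for general points in \cite[proof of Proposition 4.1]{Pol}, that the Poisson map is the tangent map of a locally defined morphism $\bP\Hom(\cE,\cF)\to\bP$. It is used there to study Fourier--Mukai transforms. Lemma~\ref{le:delta} is essentially the description of the bracket in \cite[proofs of Lemma 2.1 and Proposition 2.3]{HP2}, and Lemma~\ref{le:flows} is the standard composition-of-flows argument of Stefan and Sussmann \cite{Ste,Sus}. The spaces of epimorphisms are also closely related to the symplectic groupoid announced for $k=1$ in \cite[\S2.1]{MP}. What this note adds is the short derivation of Polishchuk's identity at every point, and the fact that it yields the whole of Theorem~\ref{th:main}, connectedness included. We prove each of these steps below.

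\section{Extensions and the Poisson map}\label{se:poisson}

Underlined $\Hom$ and $\End$ denote sheaves, and juxtaposition denotes composition of morphisms and $\Ext$ classes. Since $\cF$ is stable of positive degree,
\begin{equation}\label{eq:stable}
  \End(\cF)=\bC
  \qquad\text{and}\qquad
  \Hom(\cF,\cO)=0.
\end{equation}

Fix a trivialization of the canonical bundle of $E$, and put $W:=\Ext^1(\cF,\cO)=H^1(\cF^*)$. Serre duality identifies $W^*$ with $\Gamma(\cF)=\Hom(\cO,\cF)$, by
\begin{equation*}
  \langle\xi,s\rangle=\xi s=\tr(s\xi)\in H^1(\cO)\cong\bC.
\end{equation*}
The trace $\Ext^1(\cF,\cF)\to H^1(\cO)$ is dual to the inclusion $\bC\to\End(\cF)$, so it is an isomorphism by \eqref{eq:stable}. The annihilator of $\xi\in W$ is therefore
\begin{equation}\label{eq:perp}
  \xi^\perp=\{s\in\Gamma(\cF)\ |\ s\xi=0\text{ in }\Ext^1(\cF,\cF)\}.
\end{equation}
For $\xi\ne0$, the differential at $\xi$ of the projection $W\setminus\{0\}\to\bP$ gives identifications
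\begin{equation}\label{eq:tangent}
  T_{[\xi]}\bP=W/\bC\xi,
  \qquad
  T^*_{[\xi]}\bP=\xi^\perp.
\end{equation}

Now consider a non-split extension
\begin{equation}\label{eq:ext}
  0\to\cO\xrightarrow{\ \Phi\ }\cE\xrightarrow{\ p\ }\cF\to0.
\end{equation}
Choose right inverses $\sigma_a$ of $p$ over the members of an open cover of $E$. The class $\xi\in W$ of \eqref{eq:ext} is represented by the \v Cech cocycle $(\xi_{ab})$ defined by
\begin{equation}\label{eq:cech}
  \sigma_b-\sigma_a=\Phi\,\xi_{ab}.
\end{equation}

\begin{recollection}\label{rec:poisson}
  We recall the definition of the bracket from \cite[\S\S2--3]{Pol}. It is the same one used in \cite{Ch24}.

  Let $\cA$ be the sheaf of endomorphisms of $\cE$ that preserve $\Phi(\cO)$, and let $\delta:\Gamma(\cF)\to H^1(\cA)$ be the connecting map of
  \begin{equation}\label{eq:A}
    0\to\cA\to\underline{\End}(\cE)\xrightarrow{\ A\mapsto pA\Phi\ }\cF\to0.
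  \end{equation}
  The sheaf map $\underline{\Hom}(\cE,\cO)\to\cA$, $g\mapsto\Phi g$, induces $\Phi_*:\Ext^1(\cE,\cO)\to H^1(\cA)$. Set
  \begin{equation*}
    j:W\to H^1(\cA),\qquad j(\eta):=\Phi_*(\eta p).
  \end{equation*}

  Polishchuk realizes $\bP$ as a Poisson submanifold of a moduli space $M$ of morphisms of bundles, whose tangent space at $\Phi$ is $H^1(\cA)$. Replacing $\xi$ by $\xi+t\eta$ changes the gluing of $\cE$ by $\id+t\,\Phi\eta_{ab}p$, so the tangent map of $\bP\subset M$ is the injection $W/\bC\xi\to H^1(\cA)$ induced by $j$. We denote this injection by $j$ as well.

  The Poisson map of $M$ is $\delta\circ j^*$ \cite[discussion following Lemma 3.1]{Pol}, where $j^*:H^1(\cA)^*\to\Gamma(\cF)$ is the transpose of $j$ and has image $\xi^\perp$. In other words, the Poisson map $\Pi_\xi:\xi^\perp\to W/\bC\xi$ of $\bP$ is defined by
  \begin{equation}\label{eq:def}
    j(\Pi_\xi(s))=\delta(s),\qquad s\in\xi^\perp.
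  \end{equation}
  Other sign conventions, or another trivialization of the canonical bundle, rescale $\Pi$ by a non-zero constant and do not change the leaves.
\end{recollection}

Both the cotangent space and $\delta$ are easy to express through morphisms $\cE\to\cF$.

\begin{lemma}\label{le:delta}
  For a non-split extension \eqref{eq:ext} of class $\xi$:
  \begin{enumerate}[(1)]
  \item\label{it:onto} the map $q\mapsto q\Phi$ sends $\Hom(\cE,\cF)$ onto $\xi^\perp$;
  \item\label{it:delta} $\delta(q\Phi)=\Phi_*(\xi q)$ for all $q\in\Hom(\cE,\cF)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Applying $\Hom(-,\cF)$ to \eqref{eq:ext} gives the exact sequence
  \begin{equation*}
    \Hom(\cE,\cF)\xrightarrow{\ q\mapsto q\Phi\ }\Gamma(\cF)\xrightarrow{\ s\mapsto s\xi\ }\Ext^1(\cF,\cF),
  \end{equation*}
  so \ref{it:onto} follows from \eqref{eq:perp}.

  For \ref{it:delta}, the local endomorphisms $\sigma_aq$ of $\cE$ lift $q\Phi$ in \eqref{eq:A}, since $p\sigma_aq\Phi=q\Phi$. Hence $\delta(q\Phi)$ is represented by $\sigma_bq-\sigma_aq$, which equals $\Phi\,\xi_{ab}\,q$ by \eqref{eq:cech}.
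\end{proof}

\section{Epimorphisms and leaves}\label{se:leaves}

Fix a bundle $\cE$ with $L(\cE)\ne\emptyset$, so that it fits into some non-split extension \eqref{eq:ext}. Then $\cE$ has rank $k+1$, and we can fix an identification $\det\cE=\det\cF$. Moreover,
\begin{equation}\label{eq:nomaps}
  \Hom(\cE,\cO)=0.
\end{equation}
Indeed, a morphism $g:\cE\to\cO$ has $g\Phi=0$ because \eqref{eq:ext} does not split. It thus factors through $\cF$, and vanishes by \eqref{eq:stable}.

\begin{construction}\label{con:psi}
  Let $U:=\Epi(\cE,\cF)\subset\Hom(\cE,\cF)$ be the set of epimorphisms. It is non-empty, and it is Zariski-open because $E$ is complete. In particular, $U$ is a connected complex manifold.

  For $p\in U$ define $\Phi_p\in\Gamma(\cE)$ by requiring that
  \begin{equation*}
    \Phi_p\wedge v_1\wedge\dots\wedge v_k=p(v_1)\wedge\dots\wedge p(v_k)
  \end{equation*}
  for all local sections $v_i$ of $\cE$. In local frames $p$ is a $k\times(k+1)$ matrix of rank $k$, and $\Phi_p$ is, up to a unit, the vector of its signed maximal minors. So $\Phi_p$ is polynomial in $p$, vanishes nowhere, and spans $\ker p$. We obtain extensions
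  \begin{equation}\label{eq:extp}
    0\to\cO\xrightarrow{\ \Phi_p\ }\cE\xrightarrow{\ p\ }\cF\to0,
  \end{equation}
  whose classes $\xi_p\in W$ are non-zero by \eqref{eq:nomaps}.

  These classes depend regularly on $p$. Indeed, over an affine open $V\subseteq U$ the sequences \eqref{eq:extp} form a single extension of bundles on $V\times E$. Its class lies in $H^1(V\times E,\cO_V\boxtimes\cF^*)=\cO(V)\otimes W$ and has value $\xi_p$ at $p$. We thus have a holomorphic map
  \begin{equation*}
    \Psi:U\to\bP,\qquad\Psi(p):=[\xi_p].
  \end{equation*}
  In any extension \eqref{eq:ext} with middle term $\cE$, the sections $\Phi$ and $\Phi_p$ both trivialize $\ker p$, so they differ by a non-zero constant. Consequently $\Psi(U)=L(\cE)$.
\end{construction}

By \eqref{eq:tangent}, $\Psi^*T^*\bP$ is the subbundle of $U\times\Gamma(\cF)$ with fibers $\xi_p^\perp$. Since $T_pU=\Hom(\cE,\cF)$, Lemma~\ref{le:delta}\ref{it:onto} shows that
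\begin{equation*}
  \theta:TU\to\Psi^*T^*\bP,\qquad\theta_p(q):=-q\Phi_p
\end{equation*}
is a surjective morphism of holomorphic vector bundles.

\begin{proposition}\label{pr:diff}
  We have $d\Psi=\Pi\circ\theta$ at every point of $U$.
\end{proposition}
\begin{proof}
  An extension splits when pulled back along its own epimorphism, so
  \begin{equation*}
    \xi_p\,p=0\quad\text{for all }p\in U.
  \end{equation*}
  The product here is a fixed bilinear map $W\times\Hom(\cE,\cF)\to\Ext^1(\cE,\cO)$ of finite-dimensional spaces. Differentiating at $p$ in the direction $q$ gives
  \begin{equation*}
    \dot\xi\,p+\xi_p\,q=0,
    \qquad\text{where }\dot\xi:=\frac{d}{dt}\Big|_{t=0}\xi_{p+tq}.
  \end{equation*}
  Apply Section~\ref{se:poisson} to the extension \eqref{eq:extp}, writing $\Phi=\Phi_p$ and $\xi=\xi_p$. By Lemma~\ref{le:delta}\ref{it:delta} and \eqref{eq:def},
  \begin{equation*}
    j(\dot\xi)=\Phi_*(\dot\xi p)=-\Phi_*(\xi q)=-\delta(q\Phi)=j\big(\Pi_\xi(\theta_p(q))\big).
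  \end{equation*}
  The claim follows, because $j$ is injective on $W/\bC\xi$ and $d_p\Psi(q)$ is the class of $\dot\xi$ in that quotient.
\end{proof}

The remaining step holds for any holomorphic Poisson manifold $(N,\Pi)$. Recall that $N$ is partitioned by its symplectic leaves, which are connected immersed complex submanifolds $S$ with $T_xS=\im\Pi_x$ for all $x\in S$ (\cite[Proposition 1.3]{Wei}, \cite[\S1.3]{LPV}). We always give a leaf its own manifold topology.

\begin{lemma}\label{le:flows}
  Let $\Psi:U\to N$ be a holomorphic map from a non-empty connected complex manifold. Suppose that $d\Psi=\Pi\circ\theta$ for a surjective morphism $\theta:TU\to\Psi^*T^*N$ of holomorphic vector bundles. Then $\Psi(U)$ is an open subset of a single symplectic leaf.
\end{lemma}
\begin{proof}
  Fix $u\in U$, put $x:=\Psi(u)$, and let $S$ be the leaf through $x$. Choose coordinates $z_1,\dots,z_m$ on $N$ near $x$, and set $z_i:=0$ for $m<i\le r:=\dim U$. Near $u$ there is a holomorphic frame $Y_1,\dots,Y_r$ of $TU$ with $\theta(Y_i)=(dz_i)\circ\Psi$: lift the first $m$ of these sections through $\theta$, and add a frame of $\ker\theta$.

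  By hypothesis, $d\Psi$ carries $Y_i$ to the Hamiltonian vector field $X_i:=\Pi(dz_i)$. So $\Psi$ intertwines their local flows, and for small $t\in\bC^r$ we have
  \begin{equation}\label{eq:flows}
    \Psi\big(e^{t_1Y_1}\cdots e^{t_rY_r}(u)\big)=e^{t_1X_1}\cdots e^{t_rX_r}(x).
  \end{equation}
  Let $t$ range over a small ball around $0$. The $Y_i$ span $T_uU$, so by the inverse function theorem the argument of $\Psi$ in \eqref{eq:flows} sweeps out a neighborhood of $u$. The $X_i$ are tangent to $S$ and span $T_xS$, so the right-hand side stays in $S$ and likewise sweeps out a neighborhood of $x$ in $S$.

  Thus $\Psi$ maps a neighborhood of $u$ onto a neighborhood of $x$ in $S$. In particular, the preimages of the leaves are open. They partition the connected space $U$, so $\Psi(U)$ lies in one leaf, where it is a neighborhood of each of its points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
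  By Proposition~\ref{pr:diff} and Lemma~\ref{le:flows}, each non-empty $L(\cE)=\Psi(U)$ is an open subset of a single leaf. These sets partition $\bP$ as $\cE$ ranges over isomorphism classes, so every leaf is a disjoint union of open subsets of the form $L(\cE)$. A leaf is connected, and hence equals one of them.
\end{proof}

\begin{remark}
  The choice of $p$ rather than $\Phi$ as the variable saves work twice. First, the kernel of $p$ is a line bundle, so it is recognized as $\cO$ from its determinant alone. To recognize the cokernel of a varying $\Phi$ as $\cF$, \cite{Ch24} needs openness of stability and Atiyah's classification. Second, a variation $q$ of $p$ directly supplies the covector $-q\Phi$ that generates the resulting motion in $\bP$, so the image of $\Pi$ does not have to be computed separately.
\end{remark}

\end{document}
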